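\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{\mathbb{F}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}} \newcommand{\CC}{\mathbb{C}} \newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathcal{E}} \newcommand{\cF}{\mathcal{F}} \newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}} \newcommand{\cM}{\mathcal{M}}
\newcommand{\fh}{\mathfrak{h}} \newcommand{\fsp}{\mathfrak{sp}} \newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End} \DeclareMathOperator{\tr}{tr} \DeclareMathOperator{\chr}{char}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

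\begin{document}
\title[Orthogonal decompositions in type $C_3$]{Nonexistence of orthogonal decompositions\\ of the Lie algebra of type $C_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Lie algebra $\fsp_6$, over an algebraically closed field of characteristic different from $2$, is not a direct sum of pairwise orthogonal Cartan subalgebras. This settles the case $C_3$ of the problem of Kostrikin, Kostrikin and Ufnarovskii, and shows that a complex simple Lie algebra need not have an orthogonal decomposition. For arbitrary $n$, we show that every orthogonal decomposition of $\fsp_{2n}$ extends to one of $\fsl_{2n}$. We also deduce that the quaternionic space $\HH^3$ has at most five mutually unbiased bases.
\end{abstract}

\maketitle

\section{Introduction}

Many simple Lie algebras can be written as a direct sum
$$L=\fh_0\oplus\fh_1\oplus\dots\oplus\fh_r$$
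of Cartan subalgebras that are pairwise orthogonal for the Killing form. Such a sum is called an \emph{orthogonal decomposition}. The best known examples come from gradings, such as the Pauli gradings on $\fsl_{p^m}$ and the decomposition of $\mathfrak{e}_8$ used by Thompson \cite{Th76}.

In 1981, Kostrikin, Kostrikin and Ufnarovskii \cite{KKU81} began the study of which complex simple Lie algebras have an orthogonal decomposition. Constructions are known for all of them except $\fsl_n$ with $n$ not a prime power, and $\fsp_{2n}$ with $n$ not a power of $2$ (see \cite{KT94}). In these remaining cases it is conjectured that no decomposition exists; for type $A$ this is the \emph{Winnie-the-Pooh problem}. The smallest cases are $\fsp_6$ and $\fsl_6$.

For $\fsp_6$, Torstensson \cite{To00} ruled out the decompositions of the special kind called monomial. The decompositions of $\fsl_n(\CC)$ whose components are closed under the hermitian adjoint correspond to complete sets of mutually unbiased bases of $\CC^n$ \cite{BSTW07}. Bounds for such bases do not apply to the other decompositions. As far as we know, nonexistence without additional hypotheses had not been proved for any complex simple Lie algebra.

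The purpose of this paper is to prove that \emph{$\fsp_6$ has no orthogonal decomposition} (Theorem~\ref{th.main}). No symmetry or reality condition is imposed, and no computer calculation is used.

One step of our proof resembles the method used by Aranda-Orna and C\'ordova-Mart\'inez \cite{AC21} to classify the fine gradings on the Kantor pair of a Hurwitz algebra $C$, whose Kantor Lie algebra is $\fsp_6$ when $\dim C=4$. They move an invertible homogeneous element to $1$ by scalings and multiplications by elements of norm $1$. Only the automorphisms of $C$ remain available after this, and the problem becomes one about gradings on $C$. Isotropic elements are treated separately. An orthogonal decomposition need not be a grading, but a similar normalization turns out to apply to any two of its components.

\bigskip

The base field $\FF$ is algebraically closed with $\chr\FF\neq2$, except in Subsection~\ref{sub.mub}, which deals with real quaternions.

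\smallskip

The sections are organized as follows.

Section~\ref{sec.defs} contains the definitions and basic facts on symplectic spaces, orthogonal decompositions and frames.

In Section~\ref{sec.general} we show that an orthogonal decomposition of $\fsp_{2n}$ determines a complete system of unbiased frames. As a consequence, the conjecture for type $A$ implies the conjecture for type $C$.

Section~\ref{sec.orbits} gives a normal form for two unbiased frames when $n=3$. We use it in Section~\ref{sec.nonexistence} to prove that there is no complete system in that case. Section~\ref{sec.consequences} gives consequences for Jordan algebras of degree $3$ and for quaternionic mutually unbiased bases.

\section{Definitions and preliminaries}\label{sec.defs}

\subsection{Symplectic spaces and quaternions}

Let $V$ be a vector space of dimension $2n\geq4$ with a nondegenerate alternating form $\langle\cdot,\cdot\rangle$. The adjoint involution of $\End(V)$ is defined by $\langle Xv,w\rangle=\langle v,\bar Xw\rangle$. Its skew elements form the Lie algebra $\fsp(V)$, of dimension $n(2n+1)$. Its symmetric elements form a Jordan algebra $\cJ$, of dimension $n(2n-1)$. We write $\cJ_0$ for the traceless part of $\cJ$, so that
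\begin{equation}\label{eq.dim}
\dim\cJ_0=(2n+1)(n-1).
\end{equation}
Orthogonality in $\End(V)$ always refers to the trace form $\tr(XY)$. The sum $\End(V)=\fsp(V)\oplus\cJ$ is orthogonal.

We identify $V\ot V$ with $\End(V)$ by $(v\ot w)(z)=\langle z,w\rangle v$. Then
$$\tr(v\ot w)=\langle v,w\rangle,\qquad \overline{v\ot w}=-w\ot v.$$
Thus $\fsp(V)$ consists of the symmetric tensors, and $\cJ$ is spanned by the tensors $v\wedge w:=v\ot w-w\ot v$.

If $U$ is a nondegenerate plane, then $\End(U)$ is the quaternion algebra over $\FF$. Its norm is the determinant and its conjugation is the adjoint involution. Its symmetric elements are the scalars, and its skew elements form $\fsl(U)$.

A \emph{symplectic basis} of a nondegenerate plane $U\subseteq V$ is a basis $(e,f)$ with $\langle e,f\rangle=1$. For such a basis, $P=e\wedge f$ is the orthogonal projection onto $U$. The element $s=e\ot f+f\ot e$ satisfies $se=e$, $sf=-f$ and $s^2=P$, and we have
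\begin{equation}\label{eq.ef}
e\ot f=\tfrac12(s+P),\qquad f\ot e=\tfrac12(s-P).
\end{equation}

We will need the following standard identities.

\begin{lemma}\label{le.casimir}
Let $\{x_j\}$ and $\{x^j\}$ be dual bases of $\fsp(V)$, or of $\cJ$. Put $\epsilon=1$ in the first case and $\epsilon=-1$ in the second. Then, for all $X\in\End(V)$,
$$\sum_j x_jXx^j=\tfrac12\bigl(\tr(X)1+\epsilon\bar X\bigr).$$
\end{lemma}
\begin{proof}
The orthogonal projection of $v\ot w$ onto the subspace in question is
$$\sum_j\langle x^jv,w\rangle x_j=\tfrac12(v\ot w+\epsilon\, w\ot v).$$
By linearity we may take $X=z\ot w$. Then
$$\sum_jx_jXx^jv=\sum_j\langle x^jv,w\rangle x_jz
=\tfrac12\bigl(\langle z,w\rangle v+\epsilon\langle z,v\rangle w\bigr)
=\tfrac12\bigl(\tr(X)v+\epsilon\bar Xv\bigr).\qedhere$$
\end{proof}

\subsection{Frames and Peirce decompositions}

\begin{df}
A \emph{frame} is the set $\cF=\{P_1,\dots,P_n\}\subseteq\cJ$ of projections attached to an orthogonal decomposition $V=V_1\oplus\dots\oplus V_n$ into nondegenerate planes. We denote by $D(\cF)$ the space of traceless linear combinations of the $P_k$. It has dimension $n-1$.
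\end{df}

A frame gives the \emph{Peirce decomposition}
\begin{equation}\label{eq.peirce}
\cJ=\bigoplus_k\FF P_k\oplus\bigoplus_{k<l}V_k\wedge V_l,
\end{equation}
which is orthogonal. We identify $V_k\wedge V_l$ with $V_k\ot V_l$. For $v,v'\in V_k$ and $w,w'\in V_l$, with $k\neq l$, we have
\begin{equation}\label{eq.form}
\tr\bigl((v\wedge w)(v'\wedge w')\bigr)=2\langle v,v'\rangle\langle w,w'\rangle.
\end{equation}
Since symmetric quaternions are scalars, we also have
\begin{equation}\label{eq.PXP}
P_kXP_k=\tfrac12\tr(P_kX)P_k\qquad\text{for all }X\in\cJ.
\end{equation}

\begin{df}
Assume that $n\neq0$ in $\FF$. Two frames $\cF$ and $\cF'$ are \emph{unbiased} if $D(\cF)\perp D(\cF')$. Equivalently, $\tr(PQ)=2/n$ for all $P\in\cF$ and $Q\in\cF'$. A \emph{complete system} is a set of $2n+1$ pairwise unbiased frames $\cF_0,\dots,\cF_{2n}$.
\end{df}

When $n\neq0$ in $\FF$, the trace form is nondegenerate on each $D(\cF)$. By \eqref{eq.dim}, a complete system then gives an orthogonal direct sum
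\begin{equation}\label{eq.complete}
\cJ=\FF1\oplus D(\cF_0)\oplus\dots\oplus D(\cF_{2n}).
\end{equation}

\subsection{Orthogonal decompositions}

Take a frame and a symplectic basis $(e_k,f_k)$ of each plane $V_k$. The span of the elements $h_k=e_k\ot f_k+f_k\ot e_k$ will be called a \emph{Cartan subalgebra} of $\fsp(V)$, and $\{h_k^2\}=\{P_k\}$ will be called its frame. These subalgebras are the conjugates of the diagonal one, so over $\CC$ this is the usual notion. In the same way, a Cartan subalgebra of $\fsl(V)$ consists of the traceless operators that are diagonal in some basis.

\begin{df}
An \emph{orthogonal decomposition} of $\fsp(V)$ or $\fsl(V)$ is a decomposition as a direct sum of pairwise orthogonal Cartan subalgebras.
\end{df}

An orthogonal decomposition of $\fsp(V)$ has $2n+1$ components. The Killing form of $\fsp(V)$ is $(2n+2)\tr(XY)$. So it defines the same orthogonality as the trace form if $\chr\FF=0$ or $n=3$.

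\section{Generalities on orthogonal decompositions of type $C$}\label{sec.general}

The frames of two orthogonal Cartan subalgebras need not be unbiased; they may even coincide. This cannot happen inside an orthogonal decomposition.

\begin{theorem}\label{th.frames}
Let $\fsp(V)=\fh_0\oplus\dots\oplus\fh_{2n}$ be an orthogonal decomposition, and let $\cF_c$ be the frame of $\fh_c$. Then $n\neq0$ in $\FF$, and $\cF_0,\dots,\cF_{2n}$ is a complete system.
\end{theorem}
\begin{proof}
Put $D_c=D(\cF_c)$ and define
$$\Pi_c\colon\cJ_0\to D_c,\qquad \Pi_c(X)=\tfrac12\sum_{P\in\cF_c}\tr(PX)P.$$
The map $\Pi_c$ is the identity on $D_c$.

The elements $h_k$ of all the components together form an orthogonal basis of $\fsp(V)$. Each element $h$ of this basis has $\tr(h^2)=2$. If $P=h^2$ and $X\in\cJ_0$, then \eqref{eq.PXP} gives
$$hXh=h(PXP)h=\tfrac12\tr(PX)P.$$
Summing over the basis and applying Lemma~\ref{le.casimir}, we obtain
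\begin{equation}\label{eq.sum}
\sum_c\Pi_c(X)=X\qquad\text{for all }X\in\cJ_0.
\end{equation}
Hence $\cJ_0=\sum_cD_c$, and this sum is direct by \eqref{eq.dim}. If $n=0$ in $\FF$, then $1$ belongs to every $D_c$, which is impossible.

Now let $X\in D_b$. By \eqref{eq.sum} we have $\sum_{c\neq b}\Pi_c(X)=0$. Since the sum of the $D_c$ is direct, $\Pi_c(X)=0$ for each $c\neq b$. This says that $D_b\perp D_c$.
\end{proof}

The dimension count in this proof is the one familiar from Cochran's theorem on sums of projections.

\begin{corollary}\label{co.typeA}
Every orthogonal decomposition of $\fsp_{2n}$ extends to an orthogonal decomposition of $\fsl_{2n}$.
\end{corollary}
\begin{proof}
The space $\fh_c\oplus D_c$ consists of the traceless operators that are diagonal in the basis defining $\fh_c$. By Theorem~\ref{th.frames}, the space $\fsl(V)=\fsp(V)\oplus\cJ_0$ is the orthogonal direct sum of these spaces.
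\end{proof}

Since $2n$ is a prime power only when $n$ is a power of $2$, the conjecture for type $A$ implies the conjecture for type $C$.

\section{Automorphisms and orbits of unbiased pairs}\label{sec.orbits}

From here until Theorem~\ref{th.nosystem} we assume that $n=3$ and $\chr\FF\neq3$. We fix a primitive cube root of unity $\omega$, a square root of $3$, and a frame $\cF_0=\{P_1,P_2,P_3\}$ with planes $V_1,V_2,V_3$. The indices of the planes are read modulo $3$.

The next result shows that the symplectic group has a single orbit on pairs of unbiased frames. Its proof uses a normalization similar to that of \cite[\S\S4--5]{AC21}. Over the real quaternions, it corresponds to the uniqueness of the quaternionic Hadamard matrix of order $3$ in \cite{CD08}.

\begin{proposition}\label{pr.pair}
Let $\cF$ be a frame unbiased to $\cF_0$. Then there are symplectic bases $(e_k,f_k)$ of the planes $V_k$ such that the elements
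\begin{equation}\label{eq.u}
u=\sum_ke_{k+1}\wedge f_k,\qquad u'=\sum_ke_k\wedge f_{k+1}
\end{equation}
form a basis of $D(\cF)$, with $\tr(u^2)=\tr(u'^2)=0$ and $\tr(uu')=6$.
\end{proposition}
\begin{proof}
Let $\cF=\{Q_1,Q_2,Q_3\}$, with planes $U_1,U_2,U_3$. Choose symplectic bases in all six planes, and let $q_{kl}\in M_2(\FF)$ be the matrix of $\sqrt3\,P_k\colon U_l\to V_k$. The conjugate quaternion $\bar q_{kl}$ is the matrix of the adjoint map $\sqrt3\,Q_l\colon V_k\to U_l$.

By \eqref{eq.PXP} we have $Q_lP_kQ_l=\frac13Q_l$, so each $q_{kl}$ has norm $1$. The relations $\sum_lQ_l=1=\sum_kP_k$ give
\begin{equation}\label{eq.unitary}
\sum_lq_{kl}\bar q_{k'l}=0\quad(k\neq k'),\qquad \sum_k\bar q_{kl'}q_{kl}=0\quad(l\neq l').
\end{equation}

A change of symplectic basis in $V_k$ multiplies the $k$-th row of $(q_{kl})$ on the left by an arbitrary quaternion of norm $1$. A change in $U_l$ multiplies the $l$-th column on the right in the same way. So we may first arrange that $q_{k3}=1$ for all $k$, and then that $q_{3l}=1$ for all $l$.

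Put $a=q_{11}$. By \eqref{eq.unitary}, the first two rows and the first two columns have sum zero. Hence $q_{12}=q_{21}=-1-a$ and $q_{22}=a$. From $1=\det(1+a)=2+\tr(a)$ we get $a^2+a+1=0$. Therefore $q_{kl}=a^{kl}$ for all $k,l$, and $a$ has eigenvalues $\omega$ and $\omega^{-1}$.

Making the same change of basis in all six planes applies an inner automorphism of $M_2(\FF)$ to all the $q_{kl}$. So we may assume that $a=\mathrm{diag}(\omega,\omega^{-1})$. Let $(e_k,f_k)$ be the resulting basis of $V_k$. The basis of $U_l$ then consists of $\frac1{\sqrt3}\sum_k\omega^{kl}e_k$ and $\frac1{\sqrt3}\sum_k\omega^{-kl}f_k$, and so
$$Q_l=\tfrac13\sum_{k,k'}\omega^{(k-k')l}e_k\wedge f_{k'}=\tfrac13\bigl(1+\omega^lu+\omega^{-l}u'\bigr).$$
Thus $u=\sum_l\omega^{-l}Q_l$ and $u'=\sum_l\omega^lQ_l$, and the assertions follow.
\end{proof}

\begin{remark}
In these coordinates, both frames lie in the component of degree $0$ of the $\ZZ$-grading on $\cJ$ induced by the Cartan grading on the quaternions. That component is the Jordan algebra of $3\times3$ matrices, and $D(\cF_0)$ and $D(\cF)$ are graded subspaces for its Pauli grading. The $\ZZ$-grading depends on $\cF$. In the next section we compare the six gradings that a complete system would produce.
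\end{remark}

\section{Nonexistence of complete systems for $n=3$}\label{sec.nonexistence}

\subsection{The equations of a complete system}

\begin{notation}
Suppose that $\cF_0,\cF_1,\dots,\cF_6$ is a complete system. For each $c\in\{1,\dots,6\}$, Proposition~\ref{pr.pair} applied to $\cF_c$ gives symplectic bases $(e_k,f_k)$ of the planes $V_k$. Put
$$s_k=e_k\ot f_k+f_k\ot e_k\in\fsl(V_k).$$
The elements $e_k$, $f_k$, $s_k$, $u$ and $u'$ all depend on $c$, and we omit this index. The symbol $\sum_c$ denotes the sum over $c=1,\dots,6$. Note that $e_k\wedge f_k=P_k$ does not depend on $c$.
\end{notation}

\begin{proposition}\label{pr.equations}
Whenever $\{k,l,m\}=\{1,2,3\}$, we have
\begin{gather}
\sum_cs_k\ot s_l=0,\tag{A}\\
\sum_c\bigl(e_k\ot e_k\ot f_l\ot f_m+f_k\ot f_k\ot e_l\ot e_m\bigr)=0.\tag{B$_k$}
\end{gather}
\end{proposition}
\begin{proof}
Let $\cM$ be the orthogonal complement of $\cF_0$ in $\cJ$. Let $\Omega=\sum_jx_j\ot x^j\in\cM\ot\cM$, where $\{x_j\}$ and $\{x^j\}$ are dual bases of $\cM$. This tensor does not depend on the bases, and we compute it in two ways.

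By \eqref{eq.peirce}, the space $\cM$ is the orthogonal sum of the three spaces $\cM_k=V_k\wedge V_{k+1}\cong V_k\ot V_{k+1}$. So the component of $\Omega$ in $\cM_{k-1}\ot\cM_k$ is zero. By \eqref{eq.form}, its component in
$$\cM_k\ot\cM_k\cong(V_k\ot V_k)\ot(V_{k+1}\ot V_{k+1})$$
is a multiple of $P_k\ot P_{k+1}$.

On the other hand, \eqref{eq.complete} and Proposition~\ref{pr.pair} give
$$6\,\Omega=\sum_c(u\ot u'+u'\ot u).$$
The components of $u$ and $u'$ in $\cM_k$ are $-f_k\ot e_{k+1}$ and $e_k\ot f_{k+1}$. Hence the component of $-6\Omega$ in $\cM_{k-1}\ot\cM_k$ is
$$\sum_c\bigl(f_{k-1}\ot e_k\ot e_k\ot f_{k+1}+e_{k-1}\ot f_k\ot f_k\ot e_{k+1}\bigr).$$
Its vanishing is (B$_k$), up to the order of the factors. By \eqref{eq.ef}, the component of $-6\Omega$ in $\cM_k\ot\cM_k$ is
\begin{multline*}
\tfrac14\sum_c\bigl((s_k-P_k)\ot(s_{k+1}+P_{k+1})+(s_k+P_k)\ot(s_{k+1}-P_{k+1})\bigr)\\
=\tfrac12\sum_cs_k\ot s_{k+1}-3P_k\ot P_{k+1}.
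\end{multline*}
This must be a multiple of $P_k\ot P_{k+1}$. Since the $s_k$ are symmetric tensors and $P_k$ is alternating, (A) follows.
\end{proof}

From now on we use only the equations (A) and (B$_k$). They are preserved by any permutation of the indices $1,2,3$. They are also preserved if, for one value of $c$, we make one of the substitutions
\begin{equation}\label{eq.moves}
(e_k,f_k)\mapsto(f_k,-e_k),\qquad (e_k,f_k)\mapsto(\alpha e_k,\alpha^{-1}f_k)\quad(\alpha\in\FF^\times)
\end{equation}
for the three values of $k$ at once.

\begin{lemma}\label{le.N}
For at least two values of $k$ there is a nonzero $N_k\in\fsl(V_k)$, independent of $c$, such that $\tr(N_ks_k)=0$ for all $c$.
\end{lemma}
\begin{proof}
Give $\FF^6$ its standard symmetric bilinear form. Let $R_k$ be the image of the map
$$\fsl(V_k)\to\FF^6,\qquad N\mapsto\bigl(\tr(Ns_k)\bigr)_c.$$
By (A), the subspaces $R_1,R_2,R_3$ are pairwise orthogonal. None of them is totally isotropic. Indeed, for dual bases $\{x_j\}$ and $\{x^j\}$ of $\fsl(V_k)$ we have
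$$\sum_j\sum_c\tr(x_js_k)\tr(x^js_k)=\sum_c\tr(s_k^2)=12\neq0.$$

Suppose that two of the three maps are injective, say those for $k=1,2$. Then $R_1$ and $R_2$ have dimension $3$, so $R_1^\perp=R_2$. It follows that $R_3\subseteq R_2$, and therefore $R_3\perp R_3$, a contradiction. So at least two of the maps have a nonzero kernel.
\end{proof}

\begin{notation}
We renumber the planes so that Lemma~\ref{le.N} holds for $k=1,2$, and we fix $N_1$ and $N_2$. For every $c$, the matrix of $N_k$ in the basis $(e_k,f_k)$ has zero diagonal. So there are scalars $\lambda_k$ and $\mu_k$, depending on $c$, such that
\begin{equation}\label{eq.N}
N_ke_k=\lambda_kf_k,\qquad N_kf_k=-\mu_ke_k,\qquad \lambda_k\mu_k=\det N_k.
\end{equation}
\end{notation}

Applying the linear form $v\ot w\mapsto\langle v,N_2w\rangle$ to the first two factors of (B$_2$), we get
\begin{equation}\label{eq.contracted}
\sum_c\bigl(\lambda_2\,f_1\ot f_3+\mu_2\,e_1\ot e_3\bigr)=0.
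\end{equation}
The same identity holds with the indices $1$ and $2$ exchanged.

We now distinguish two cases, according to the norms of the quaternions $N_1$ and $N_2$.

\subsection{The invertible case}

\begin{proposition}\label{pr.invertible}
The quaternions $N_1$ and $N_2$ are not both invertible.
\end{proposition}
\begin{proof}
Suppose that they are, and scale them to have norm $1$. Then $\lambda_1\mu_1=\lambda_2\mu_2=1$ for all $c$.

Consider the $12$-dimensional space $\cE=\FF^6\times\FF^6$ with the nondegenerate alternating form
$$\bigl((x,y),(x',y')\bigr)\mapsto\sum_c(x_cy'_c-y_cx'_c).$$
Let $\phi=(\phi^+,\phi^-)$ be a pair of vectors, depending on $c$, in a vector space $U$. It defines a linear map
$$U^*\to\cE,\qquad \ell\mapsto\bigl((\ell(\phi^+))_c,\ (\ell(\phi^-))_c\bigr),$$
whose image we denote by $\cE(\phi)$. For two such pairs $\phi$ and $\psi$, put
$$\beta(\phi,\psi)=\sum_c\bigl(\phi^+\ot\psi^--\phi^-\ot\psi^+\bigr).$$
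The value of the alternating form on the images of $\ell$ and $\ell'$ is $(\ell\ot\ell')(\beta(\phi,\psi))$. So $\beta(\phi,\psi)=0$ implies $\cE(\phi)\perp\cE(\psi)$. Also, if $\beta(\phi,\phi)$ is a nondegenerate tensor, then the map above is injective and $\cE(\phi)$ is a nondegenerate subspace.

We use the following four pairs:
\begin{align*}
\tau&=(e_1\ot e_2\ot e_3,\ f_1\ot f_2\ot f_3), & \phi_1&=(\lambda_1e_1,\ \mu_1f_1),\\
\phi_3&=(\lambda_1\lambda_2f_3,\ -\mu_1\mu_2e_3), & \phi_2&=(\lambda_2e_2,\ \mu_2f_2).
\end{align*}
For $k=1,2,3$ we have
$$\beta(\phi_k,\phi_k)=\sum_c(e_k\ot f_k-f_k\ot e_k)=6P_k,$$
so each $\cE(\phi_k)$ is a nondegenerate plane. After reordering the factors, \eqref{eq.ef} and (A) give
\begin{align*}
\beta(\tau,\tau)&=\tfrac18\sum_c\Bigl(\bigotimes_k(s_k+P_k)-\bigotimes_k(s_k-P_k)\Bigr)\\
&=\tfrac14\sum_c\bigl(P_1\ot P_2\ot P_3+P_1\ot s_2\ot s_3+s_1\ot P_2\ot s_3+s_1\ot s_2\ot P_3\bigr)\\
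&=\tfrac32\,P_1\ot P_2\ot P_3.
\end{align*}
So $\cE(\tau)$ is nondegenerate of dimension $8$.

Next, by \eqref{eq.N} we have
\begin{align*}
\beta(\phi_1,\tau)&=\sum_c\bigl(e_1\ot N_1e_1\ot f_2\ot f_3+f_1\ot N_1f_1\ot e_2\ot e_3\bigr),\\
\beta(\phi_3,\tau)&=\sum_c\bigl(f_3\ot N_1e_1\ot N_2e_2\ot f_3+e_3\ot N_1f_1\ot N_2f_2\ot e_3\bigr),\\
\beta(\phi_1,\phi_3)&=-\sum_c\bigl(\mu_2\,e_1\ot e_3+\lambda_2\,f_1\ot f_3\bigr).
\end{align*}
Since $N_1$ and $N_2$ do not depend on $c$, these sums vanish by (B$_1$), (B$_3$) and \eqref{eq.contracted}, respectively. Exchanging the indices $1$ and $2$, we also get $\beta(\phi_2,\tau)=0$ and $\beta(\phi_2,\phi_3)=0$.

Therefore $\cE(\tau)\oplus\cE(\phi_3)$ has dimension $10$, and its orthogonal complement contains both $\cE(\phi_1)$ and $\cE(\phi_2)$. This complement has dimension $2$, so
$$\cE(\phi_1)=\cE(\phi_2).$$
This equality gives an isomorphism $V_2^*\to V_1^*$. Its transpose $M\colon V_1\to V_2$ does not depend on $c$, and it satisfies
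$$M(\lambda_1e_1)=\lambda_2e_2,\qquad M(\mu_1f_1)=\mu_2f_2\qquad\text{for all }c.$$
All the scalars here are nonzero. So $M$ maps the eigenspaces of $s_1$ to the corresponding eigenspaces of $s_2$, that is, $Ms_1M^{-1}=s_2$. Hence
$$\sum_c\tr(Ms_1M^{-1}s_2)=12\neq0,$$
which contradicts (A).
\end{proof}

\subsection{The isotropic case}

\begin{proposition}\label{pr.isotropic}
Neither $N_1$ nor $N_2$ has norm $0$.
\end{proposition}
\begin{proof}
By symmetry, it suffices to rule out $\det N_1=0$. Suppose that this holds, and let $\ker N_1=\FF e$. By \eqref{eq.N}, for each $c$ one of the vectors $e_1$, $f_1$ lies in $\FF e$. Using \eqref{eq.moves}, and then redefining $\lambda_k$ and $\mu_k$ by \eqref{eq.N}, we may assume that $e_1=e$ for all $c$.

Fix $f\in V_1$ with $\langle e,f\rangle=1$. Then $f_1=f+t_ce$ for some $t=(t_c)\in\FF^6$. After adding a multiple of $e$ to $f$, we may assume that $\sum_ct_c=0$. Since $s_1=e\ot f+f\ot e+2t_c\,e\ot e$, equation (A) gives
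\begin{equation}\label{eq.iso1}
\sum_cs_k=0,\qquad \sum_ct_cs_k=0\qquad(k=2,3).
\end{equation}
Taking the coefficients of $f\ot f$ and $f\ot e$ in (B$_1$), and the coefficient of $f$ in (B$_3$), we get
\begin{equation}\label{eq.iso2}
\sum_ce_2\ot e_3=0,\qquad \sum_ct_c\,e_2\ot e_3=0,\qquad \sum_cf_2\ot e_3\ot e_3=0.
\end{equation}

By \eqref{eq.ef}, (A) and \eqref{eq.iso1}, we have
$$\sum_c(e_2\ot f_2)\ot(e_3\ot f_3)=\tfrac14\sum_c(s_2+P_2)\ot(s_3+P_3)=\tfrac32\,P_2\ot P_3.$$
This is an invertible operator on $V_2\ot V_3$, and its image lies in the span of the six vectors $e_2\ot e_3$. So these vectors span $V_2\ot V_3$, and their space of relations
$$K=\Bigl\{x\in\FF^6\;\Big|\;\sum_cx_c\,e_2\ot e_3=0\Bigr\}$$
has dimension $2$. By \eqref{eq.iso2}, it contains $\mathbf 1=(1,\dots,1)$ and $t$. Choose a basis $\{\mathbf 1,r\}$ of $K$ with $\sum_cr_c=0$, taking $r=t$ if $t\neq0$.

Applying $N_2$ to the first factor in the last equation of \eqref{eq.iso2} gives $\sum_c\mu_2\,e_2\ot e_3\ot e_3=0$. Thus $(\mu_2\ell(e_3))_c\in K$ for every $\ell\in V_3^*$. So there are $v_0,v\in V_3$ such that
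$$\mu_2e_3=v_0+r_cv\qquad\text{for all }c.$$

We claim that $v_0=0$. Note that $6v_0=\sum_c\mu_2e_3$. If $t=0$, this sum is the coefficient of $e$ in \eqref{eq.contracted}, so it vanishes. If $t\neq0$, we use $s_3e_3=e_3$ and \eqref{eq.iso1} to get
$$\sum_c\mu_2e_3=\sum_cs_3(v_0+t_cv)=0.$$
This proves the claim. Consequently, $e_3$ spans $\FF v$ for every $c$ in the set
$$S=\{c\mid\mu_2\neq0\}.$$

If $N_2$ is invertible, then $S$ contains all six indices. In that case $v\neq0$ and $\sum_cs_3v=6v$, which contradicts \eqref{eq.iso1}.

So $\det N_2=0$; let $\ker N_2=\FF w$. By \eqref{eq.N}, the line $\FF w$ is spanned by $e_2$ if $c\in S$, and by $f_2$ if $c\notin S$. Hence
$$0=\sum_cs_2w=2(|S|-3)\,w.$$
As $0\leq|S|\leq6$ and $\chr\FF\neq2,3$, we get $|S|=3$. The three vectors $e_2\ot e_3$ with $c\in S$ are all multiples of $w\ot v$. They therefore satisfy two independent linear relations, and these must span $K$. So every element of $K$ is supported on $S$. This is impossible, because $\mathbf 1\in K$.
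\end{proof}

\subsection{The main results}

\begin{theorem}\label{th.nosystem}
If $\chr\FF\neq2,3$, then a symplectic space of dimension $6$ does not have seven pairwise unbiased frames.
\end{theorem}
\begin{proof}
Seven such frames would give nonzero quaternions $N_1$ and $N_2$ as in Lemma~\ref{le.N}. Both are invertible by Proposition~\ref{pr.isotropic}, and this contradicts Proposition~\ref{pr.invertible}.
\end{proof}

\begin{theorem}\label{th.main}
Let $\FF$ be an algebraically closed field with $\chr\FF\neq2$. Then $\fsp_6(\FF)$ has no orthogonal decomposition. In particular, the complex simple Lie algebra of type $C_3$ has none.
\end{theorem}
\begin{proof}
If there were one, then by Theorem~\ref{th.frames} we would have $\chr\FF\neq3$ and a complete system of seven frames. This contradicts Theorem~\ref{th.nosystem}.
\end{proof}

\begin{remark}
The proof depends on Proposition~\ref{pr.pair}, which is special to $n=3$. It does not decide the case of $\fsl_6$. For the other values of $n$ that are not powers of $2$, we obtain for $\fsp_{2n}(\CC)$ only the reduction in Corollary~\ref{co.typeA}.
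\end{remark}

\section{Consequences for Jordan algebras and unbiased bases}\label{sec.consequences}

\subsection{Jordan algebras of degree $3$}

Let $C$ be a Hurwitz algebra, and let $\cH_3(C)$ be the Jordan algebra of hermitian $3\times3$ matrices over $C$. A frame of $\cH_3(C)$ is a set $\cF$ of three orthogonal primitive idempotents with sum $1$, and $D(\cF)$ is defined as before. If $\dim C=4$, then $\cH_3(C)$ is the algebra $\cJ$ for $n=3$, with the same frames.

\begin{corollary}\label{co.hurwitz}
Let $\chr\FF\neq2,3$. The traceless part of $\cH_3(C)$ is an orthogonal direct sum of subspaces of the form $D(\cF)$ if and only if $\dim C$ is $2$ or $8$.
\end{corollary}
\begin{proof}
If $\dim C=1$, the traceless part has dimension $5$, which is odd. The case $\dim C=4$ is Theorem~\ref{th.nosystem}.

The other two cases are known. The algebra $\cH_3(C)$ has a grading by $G=\ZZ_3^2$ if $\dim C=2$, and by $G=\ZZ_3^3$ if $\dim C=8$, in which the component of each degree $g$ is spanned by an element $x_g$ with $x_g^3=1$ (see \cite[Chapters 2 and 5]{EK13}). For $g\neq0$, the element $x_g$ is traceless, and $1,x_g,x_g^2$ span the same space as a frame. Moreover, $x_g\perp x_h$ unless $g+h=0$. So the subgroups of order $3$ of $G$ give the required decomposition.
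\end{proof}

\subsection{Quaternionic mutually unbiased bases}\label{sub.mub}

Let $\HH$ be the real quaternion division algebra. Two orthonormal bases of $\HH^3$ are \emph{unbiased} if $|x^*y|^2=1/3$ for all $x$ in the first and $y$ in the second. The four mutually unbiased bases of $\CC^3$ give four in $\HH^3$. The general bound in \cite{CD08} allows at most seven.

To improve this bound, we use the idea behind Weiner's theorem \cite{We13}, which says that $d$ mutually unbiased bases of $\CC^d$ can always be completed to $d+1$.

\begin{corollary}\label{co.mub}
There are at most five mutually unbiased bases in $\HH^3$.
\end{corollary}
\begin{proof}
Take $\FF=\CC$ and $n=3$. The space $\cH_3(\HH)$ is a real form of $\cJ$ on which the trace form is positive definite. An orthonormal basis of $\HH^3$ gives the frame formed by the projections $xx^*$. Since $\tr(xx^*yy^*)=2|x^*y|^2$, unbiased bases give unbiased frames.

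Suppose that we have six such frames. Let $H_0$ be the traceless part of $\cH_3(\HH)$, and let $D_1,\dots,D_6\subseteq H_0$ be the real planes attached to the frames. Let $E$ be the orthogonal complement of their sum in $H_0$, so that $\dim E=2$. For subspaces $A,B\subseteq\cH_3(\HH)$ with orthonormal bases $\{x_i\}$ and $\{y_j\}$, put
$$\kappa(A,B)=-\sum_{i,j}\tr\bigl([x_i,y_j]^2\bigr)=2\sum_{i,j}\bigl(\tr(x_i^2y_j^2)-\tr(x_iy_jx_iy_j)\bigr).$$
This number does not depend on the bases. It is symmetric in $A$ and $B$, and additive over orthogonal sums. The commutators are skew-hermitian, so $\kappa(A,B)=0$ if and only if $A$ and $B$ commute.

Let $\{y_j\}$ be an orthonormal basis of $\cH_3(\HH)$. By Lemma~\ref{le.casimir}, we have $\sum_jy_j^2=\frac52$ and $\sum_jy_jxy_j=-\frac12x$ for $x\in H_0$. Since $1$ commutes with everything, it follows that
$$\kappa(A,H_0)=6\dim A\qquad\text{for every }A\subseteq H_0.$$
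Clearly $\kappa(D_c,D_c)=0$. For $b\neq c$, we add $\RR1$ to $D_b$ and $D_c$ and use the orthonormal bases formed by the elements $P/\sqrt2$, with $P$ in the corresponding frame. By \eqref{eq.PXP},
$$\kappa(D_b,D_c)=2\cdot9\cdot\tfrac14\bigl(\tfrac23-\tfrac29\bigr)=2.$$
Hence $\kappa(D_c,E)=12-5\cdot2=2$ for each $c$, and $\kappa(E,E)=12-6\cdot2=0$.

So $\RR1\oplus E$ is a $3$-dimensional space of commuting hermitian matrices. They can be diagonalized simultaneously, and therefore this space is spanned by a frame. This seventh frame is unbiased to the other six, contradicting Theorem~\ref{th.nosystem}.
\end{proof}

We do not know whether the maximum is four or five.

\medskip

Figure~\ref{fig.summary} collects the results over $\CC$ for the four Lie algebras that the Kantor construction attaches to the Hurwitz algebras (see \cite[\S7]{AC21}). The orthogonal decompositions for $\dim C=1,2,8$ can be found in \cite{KT94}.

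\begin{figure}[htbp]
\begin{tabular}{|l||c|c|c|c|}
\hline
$\dim C$ & 1 & 2 & 4 & 8\\
Kantor Lie algebra & $\mathfrak a_1$ & $\mathfrak a_2$ & $\mathfrak c_3$ & $\mathfrak f_4$\\
\hline
Orthogonal decomposition of the Lie algebra & yes & yes & no & yes\\
Decomposition of $\cH_3(C)$ as in Corollary~\ref{co.hurwitz} & no & yes & no & yes\\
\hline
\end{tabular}
\caption{Existence of decompositions for each Hurwitz algebra}
\label{fig.summary}
\end{figure}

\end{document}
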